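\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Strong laws of large numbers for general nonlinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three laws of large numbers for random vectors that are IID in Peng's sense under a monotone, constant preserving expectation. We assume a Lipschitz condition with a finite first moment, and the existence of a mean. Sub-additivity, convexity, homogeneity and translation invariance are not required. The limits are described by the speeds of travelling waves. For translation invariant expectations, including Choquet integrals of arbitrary capacities, this gives a zero--one law for the cluster set of the empirical averages. In general the upper and lower limits of the averages have a common distribution, which may be non-degenerate and is not determined by the means.
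\end{abstract}

\noindent\textbf{Keywords:} capacity, strong law of large numbers, nonlinear expectation, $g$-expectation, travelling wave

\noindent\textbf{MSC:} 60F15, 60G65, 35F21

\section{Introduction}

Kolmogorov's strong law identifies the limit of empirical averages with a mathematical expectation. Many evaluations used in economics and finance, such as Choquet integrals, risk measures and $g$-expectations, are not linear. What they share is that they are monotone and preserve constants, and Peng \cite{Peng19} calls any functional with these two properties a nonlinear expectation. Chen \cite{Chen} asked what the law of large numbers becomes under non-additive probabilities and nonlinear expectations, and gave an answer for sub-linear expectations. In this paper we answer the question without any algebraic assumption on the expectation.

To explain the problem, let $\{X_i\}$ be IID under $\E$ in Peng's sense, let $S_n=X_1+\dots+X_n$, and let $\V(A)=\E[I_A]$. Suppose first that $\E$ is sub-linear and that $X_1$ has a moment of order $1+\alpha$. Chen's theorem states that
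$$
\V\Big(\liminf_{n\to\infty}S_n/n<-\E[-X_1]\ \text{ or }\ \limsup_{n\to\infty}S_n/n>\E[X_1]\Big)=0,
$$
and that, for continuous $\V$, every number between the two means is a cluster point with capacity one. Maccheroni and Marinacci \cite{MM} had earlier obtained bounds by Choquet integrals for totally monotone capacities. Zhang \cite{Z16,Z21} showed that the right moment condition is $\int_0^\infty\V(|X_1|>t)\,dt<\infty$. The continuity of $\V$ has since been relaxed; see Zhang \cite{Z21,Z26} and Song \cite{Song}.

Beyond sub-linearity, Blessing and Kupper \cite{BK} proved limit theorems in distribution for convex expectations. Li and Hu \cite{LH} did so for expectations dominated by a sub-linear one, and Chatterjee and Souganidis \cite{CS} obtained parallel results for deterministic growth models. In these three works the functional is translation invariant: $\E[\xi+c]=\E[\xi]+c$ for constants $c$. Lin and Shi \cite{LS} studied laws of large numbers for the particular class of $g$-expectations. We know of no law, weak or strong, for IID sequences under a general nonlinear expectation.

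Two difficulties arise. Without sub-additivity, the Borel--Cantelli argument is unavailable. Without translation invariance, an error made in one step can be multiplied at every other step, so errors cannot be added up. The answer also changes. The mean now depends on the level $r$ at which it is measured; for bounded $X_1$ in $\R^d$ it is
$$
H(r,p)=\lim_{\eps\downarrow0}\frac{\E[r+\eps\,p\cdot X_1]-r}{\eps}.
$$
Formally, the scaling limit solves $\partial_tu+H(u,Du)=0$. This equation develops shocks, and $H$ does not say how fast they move. We show that the missing information is carried by the monotone functions $W$ for which $W(p\cdot S_n-cn)$ is a supermartingale.

Our first result computes the capacity of the event that $S_n/n$ fails to approach a given compact set $K\subset\R^d$. If $H$ does not depend on $r$, this capacity is zero when $K$ contains a set satisfying Blackwell's condition for $H$, and one otherwise. For sub-linear expectations this gives back Chen's three laws, under Zhang's moment condition.

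The second result is that, for $d=1$, there is a function $F$, given by a formula in the wave speeds, such that
$$
\V\Big(\liminf_{n\to\infty}S_n/n>x\Big)=\V\Big(\limsup_{n\to\infty}S_n/n\ge x\Big)=F(x).
$$
The third result identifies the limit of $\E[\varphi(S_n/n)]$ in every dimension. In these statements, capacities of tail events are understood as limits over finite horizons. As with convergence in distribution, the equalities hold where the limit does not jump; Theorem \ref{main} gives two-sided bounds that hold without exception.

Two examples show that the general law differs from the sub-linear one. Under a $g$-expectation with a Lipschitz generator, $B_n/n$ can have a uniform limit distribution, where $B$ is a Brownian motion. Two expectations with the same $H$ can concentrate the averages at different points.

We use several known ideas. Relaxed limits of monotone schemes come from Barles and Souganidis \cite{BS}. Speeds of monotone recursions go back to Weinberger \cite{W}, and stacked waves appear in Ducrot, Giletti and Matano \cite{DGM}. Giga \cite{Giga} introduced viscosity solutions with shocks, and Hou and LeFloch \cite{HL} showed that non-conservative schemes alter shock speeds. The geometric condition in the first result is modelled on approachability in repeated games, as in Blackwell \cite{Bl} and Spinat \cite{Sp}. The main new steps are Lemma \ref{front}, which extracts a wave from any level set that moves faster than the mean, and Lemma \ref{contact}, a comparison principle whose loss is summable over an infinite horizon.

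\section{Notation and lemmas}

Let $X_1,X_2,\dots$ be $\R^d$-valued random vectors on a measurable space. Write $X=X_1$, $S_0=0$ and $S_n=X_1+\dots+X_n$. Let $\mathcal L$ be the set of bounded Borel functions of finitely many $X_i$.

\begin{definition}
A \emph{nonlinear expectation} is a map $\E:\mathcal L\to\R$ such that $\E[\xi]\le\E[\xi']$ whenever $\xi\le\xi'$, and $\E[c]=c$ for all constants $c$. Its \emph{conjugate} is $\Ec[\xi]=-\E[-\xi]$. For $a<b$ we put
$$
\V_{a,b}(A)=\E[a+(b-a)I_A],\qquad \V=\V_{0,1}.
$$
\end{definition}

\begin{definition}[Peng \cite{Peng19}]
The sequence $\{X_i\}$ is \emph{IID} if for every $n\ge0$ and every bounded Lipschitz function $\varphi$,
$$
\E[\varphi(X_1,\dots,X_{n+1})]=\E\big[\E[\varphi(x,X)]\big|_{x=(X_1,\dots,X_n)}\big].
$$
\end{definition}

Put $\tau(s)=\max\{-1,\min\{s,1\}\}$. Throughout, $\{X_i\}$ is IID and the following two conditions hold.

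\medskip
\noindent\textbf{(A1) Integrability.} For every $M$ there is a finite measure $\mu$ on $[0,\infty)$ with $\int R\,\mu(dR)<\infty$ such that, for all Lipschitz $f,g$ bounded by $M$,
$$
\E[f(X)]-\E[g(X)]\le\int\sup_{|x|\le R}(f(x)-g(x))^+\,\mu(dR).
$$
\textbf{(A2) Existence of the mean.} For every $p\in\R^d$, the limit
$$
H(r,p)=\lim_{\eps\downarrow0}\eps^{-1}\big(\E[r+\tau(\eps\,p\cdot X)]-r\big)
$$
exists locally uniformly in $r\in\R$.

\medskip
For bounded $X$, (A1) says only that $f\mapsto\E[f(X)]$ is Lipschitz on bounded sets for the supremum norm. Remark \ref{assump} discusses both conditions further.

By (A1), the quotients in (A2) are continuous in $r$ and, locally in $r$, uniformly Lipschitz in $p$. So $H$ is continuous, and it is positively homogeneous in $p$. Also by (A1), integrating out a variable preserves the class of bounded Lipschitz functions, so the IID identity can be iterated. Induction on $n$ gives
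\begin{equation}\label{lip}
|\E[f(z+S_n)]-f(z)|\le Cn\Lip(f),
\end{equation}
where $C$ depends only on a bound $M$ for $|f|$. For the inductive step, apply the case $n=1$ to $f\pm Cn\Lip(f)$ truncated at $\pm M$. The conjugate $\Ec$ satisfies the same assumptions, with mean $-H(-r,-p)$.

\begin{definition}
Let $W:\R\to\R$ be nondecreasing and Lipschitz, with finite limits $\alpha=W(-\infty)<\beta=W(+\infty)$. We call $W$ a \emph{subwave} from $\alpha$ to $\beta$, in direction $p$ and with speed $c$, if
$$
W(s)\le\E[W(s+p\cdot X-c)]\qquad\text{for all }s\in\R.
$$
We call it a \emph{superwave} if the reverse inequality holds for all $s$. For $a\le b$ define, using waves in direction $p$,
\begin{align*}
\sigma^+(a,b,p)&=\sup\big(\{H(a,p)\}\cup\{\text{speeds of subwaves from $a$ to some }\beta\in(a,b]\}\big),\\
\sigma^-(a,b,p)&=\inf\big(\{H(b,p)\}\cup\{\text{speeds of superwaves from some }\alpha\in[a,b)\text{ to }b\}\big).
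\end{align*}
\end{definition}

Thus $\sigma^-(a,b,p)$ is nondecreasing in $a$, and $\sigma^-(b,b,p)=H(b,p)$. The map $W\mapsto-W(-\,\cdot)$ exchanges superwaves of $\E$ and subwaves of $\Ec$, reversing direction and speed. Hence
\begin{equation}\label{dual}
\sigma^+_{\Ec}(-b,-a,-p)=-\sigma^-(a,b,p).
\end{equation}

In the rest of this section $M$ is a constant larger by at least $1$ than the moduli of the given functions and levels. We take the measure $\mu$ of (A1) for the bound $M+5$, which covers all auxiliary functions, and put $T(t)=\mu((t,\infty))$.

\begin{lemma}\label{major}
There are positive, continuous, nonincreasing, integrable functions $h,e$ on $[0,\infty)$ such that $(1+t)^2h(t)$ is nondecreasing and, for every $\lambda>0$,
$$
T(\lambda t)=o(h(t)),\qquad h(\lambda t)=o(e(t))\qquad(t\to\infty).
$$
\end{lemma}

\begin{proof}
Choose a nondecreasing $w\ge1$ with $w(R)\to\infty$ and $\int(1+R)w(R)\,\mu(dR)<\infty$. Put
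$$
h(t)=\int\Big(\frac{1+R}{1+R+t}\Big)^2w(R)\,\mu(dR).
$$
Then $\int_0^\infty h=\int(1+R)w\,d\mu$, the monotonicity properties are clear, and
$$
h(t)\ge\Big(\frac{\lambda}{1+\lambda}\Big)^2w(\lambda t)T(\lambda t).
$$
The function $h$ is itself the tail of a finite measure with a finite first moment. Repeating the construction for that measure gives $e$.
\end{proof}

Note that $th(t)\to0$ and $te(t)\to0$. We put $\Delta_n=\sum_{j\ge n}e(j)$, so that $\Delta_n\downarrow0$.

Given $p$, $c$ and $\kappa\ge0$, we say that a nondecreasing function $W$ satisfies $(C_\kappa)$ at $s$ if there is $\eta\in[-\kappa,\kappa]$ with
$$
W(s)+\eta\le\E\big[W\big(s+p\cdot X-c+\kappa(1+|X|)\big)+\eta\big].
$$
The condition becomes weaker as $\kappa$ grows. The next lemma bounds the left tail of such an approximate subwave.

\begin{lemma}\label{tail}
Suppose $|\rho|\le M$ and $H(\rho,p)<c$. There is $\gamma\in(0,1)$ with the following property. Let $W$ be nondecreasing and Lipschitz, with $|W|\le M+1$, and let it satisfy $(C_\gamma)$ at every $s<0$. If
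$$
|r-\rho|\le\gamma,\qquad A\ge1/\gamma,\qquad W(-A)\le r,\qquad W(0)\le r+\gamma,
$$
then $W(s)\le r+\int_{|s|}^{2A}h$ for $-2A\le s\le0$. In particular, $W(s)\le r+\int_{|s|}^\infty h$ for all $s\le0$.
\end{lemma}

\begin{proof}
Suppose that for every integer $k\ge2$ the assertion fails with $\gamma=\min\{1/k,\int_k^{2k}h\}$. We suppress the dependence of $W,r,A$ on $k$, and take limits as $k\to\infty$.

The function $W(s)-r-\int_{|s|}^{2A}h$ has a positive maximum on $[-2A,0]$, at a point $s=-t$. It is nonpositive on $[-2A,-A]$ and on $[-k,0]$, so $k<t<A$. Put $m=W(-t)$ and $\eps=h(t)$. Then $r<m\le r+\gamma$, so $m\to\rho$; also $\eps\to0$. By maximality,
\begin{equation}\label{max}
W(-t+y)\le m+\eps\int_0^y\frac{h(t-v)}{h(t)}\,dv\qquad(|y|\le t/2).
\end{equation}
By Lemma \ref{major}, the integrand is at most $4$, and it tends to $1$ locally uniformly in $v$.

Let $\eta$ be given by $(C_\gamma)$ at $-t$. Put $y(x)=p\cdot x-c+\gamma(1+|x|)$ and
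$$
f(x)=W(-t+y(x))+\eta,\qquad g(x)=m+\eta-\eps c+\tau(\eps\,p\cdot x).
$$
Let $\lambda=1/(4|p|+4)$. For large $k$ and $|x|\le\lambda t$ we have $|y(x)|\le t/2$ and $|\eps\,p\cdot x|\le1$. On this ball, \eqref{max} shows that $(f-g)^+/\eps$ is at most $C(1+|x|)$ and tends to $0$ locally uniformly. Outside the ball $f-g$ is bounded, and $T(\lambda t)=o(\eps)$. By (A1), dominated convergence and (A2),
$$
m+\eta\le\E[f(X)]\le\E[g(X)]+o(\eps)=m+\eta+\eps\,(H(\rho,p)-c)+o(\eps).
$$
This is impossible for large $k$. The last assertion follows by increasing $A$.
\end{proof}

The following lemma relates the two kinds of waves. All waves in it have the same direction $p$.

\begin{lemma}\label{chain}
\textup{(1)} A subwave from $\alpha$ to $\beta$ has speed at most $H(\beta,p)$. A superwave from $\alpha$ to $\beta$ has speed at least $H(\alpha,p)$.

\textup{(2)} Let $\rho<a$ and $\rho\le b<b'$. Suppose that $H(\cdot,p)<c$ on $[\rho,a]$, and that $\sigma^-(a,\beta,p)<c$ for all $\beta\in(a,b')$. Then $\sigma^+(\rho,b,p)\le c$.
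\end{lemma}

\begin{proof}
(1) Suppose a subwave $W$ has speed $c>H(\beta,p)$. Take $\gamma$ from Lemma \ref{tail} with $\rho=\beta$, and take $r\in(\alpha,\beta)$ with $r\ge\beta-\gamma$. That lemma applies to every translate $W(\cdot+s_0)$. It gives $W(s)\le r+\int_{s_0-s}^\infty h$ for $s\le s_0$. Letting $s_0\to\infty$, we get $W\le r<\beta$, a contradiction. The second statement follows by conjugation.

(2) Suppose not. Since $H(\rho,p)<c$, there is a subwave $W$ from $\rho$ to some $\beta\le b$, with speed $c_1>c$. By (1), $H(\beta,p)>c$, and so $\beta>a$. Choose $\beta'\in(\beta,b')$ such that $H(\cdot,p)>c$ on $[\beta,\beta']$. Since $\sigma^-(a,\beta',p)<c<H(\beta',p)$, there is a superwave $W'$ from some $\alpha'\ge a$ to $\beta'$, with speed $c_2<c$. By (1), $H(\alpha',p)<c$. Therefore
$$
\rho<\alpha'<\beta<\beta'.
$$
It follows that $W\le W'(\cdot+A)$ for some $A$. For any such $A$ and all $s$,
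$$
W(s)\le\E[W'(s+A+p\cdot X-c_1)]\le W'\big(s+A-(c_1-c_2)\big).
$$
Iterating, we obtain $W\le\alpha'<\beta$, a contradiction.
\end{proof}

We now consider uniformly bounded functions $u_k(n,z)$ of an integer $n$ and of $z\in\R^d$, each Lipschitz in $z$, together with scales $N_k\to\infty$. We call $(n,z)/N_k$ the \emph{rescaled position} of $(n,z)$. The next lemma says that a level set can move faster than the mean only if a subwave carries it.

\begin{lemma}\label{front}
Let $(n_k,z_k)/N_k\to P=(t,x)$ with $t>0$, let $\rho_k\to\rho\le b$, and let $c\in\R$, $p\in\R^d$. Assume:
\begin{enumerate}
\item[(i)] $u_k(n,z)\le\E[u_k(n+1,z+X)]$ whenever $n\ge n_k$ and $(n,z)/N_k$ lies in a fixed neighbourhood of $P$;
\item[(ii)] $u_k(n_k,z_k)\ge\rho_k+\Delta_{n_k}$;
\item[(iii)] $\limsup u_k(n,z)\le b$ as $k\to\infty$ and $(n,z)/N_k\to P$ with $n>n_k$;
\item[(iv)] the limit points $P'=(t',x')$, as $k\to\infty$, of rescaled positions of points with $n>n_k$ and $u_k(n,z)\ge\rho_k+\Delta_n$ satisfy
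$$
p\cdot(x'-x)-c(t'-t)\ge-o(|P'-P|)\qquad(P'\to P).
$$
\end{enumerate}
Then $c\le\sigma^+(\rho,b,p)$.
\end{lemma}

\begin{proof}
We may assume $H(\rho,p)<c$. Fix $\zeta>0$ such that $c'=c-\zeta>H(\rho,p)$. It suffices to construct a subwave with speed $c'$ from $\rho$ to some $\beta\le b$. Below, $(C_\kappa)$ and the constant $\gamma$ of Lemma \ref{tail} refer to the speed $c'$. We proceed in four steps.

\medskip\noindent\textbf{Step 1.} We define a profile. Fix $\kappa\in(0,\gamma)$ and put $D(n,z)=n-n_k+|z-z_k|$. For $\lambda\in(0,1/4)$ let $L=\lambda N_k$ and
$$
B=\{(n_k,z_k)\}\cup\{(n,z):n>n_k,\ D(n,z)\le2L\}.
$$
Fix $\lambda$ so small that the following hold for large $k$. The inequality in (i) holds on $B$. At the points of $B$ with $n>n_k$ we have $u_k\le b+\kappa$, and
\begin{equation}\label{conf}
u_k(n,z)\ge\rho_k+\Delta_n\ \Longrightarrow\ p\cdot(z-z_k)-c(n-n_k)\ge-\kappa L/2.
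\end{equation}
Put $\omega=\big(h(N_k)\,e((t+1)N_k)\big)^{1/2}$. By Lemma \ref{major}, as $k\to\infty$,
\begin{equation}\label{scales}
\omega L\to0,\qquad h(\kappa L/4)=o(\omega),\qquad \omega+T(L-1)=o(e(n))\ \text{ uniformly on }B.
\end{equation}
On $B$ define $\tilde u(n_k,z_k)=\rho_k$, and $\tilde u(n,z)=u_k(n,z)-\Delta_n-\omega D(n,z)$ for $n>n_k$. Put
$$
\Theta(n,z)=p\cdot(z-z_k)-c(n-n_k)+\kappa D(n,z),\qquad r=\rho_k-\omega L,
$$
$$
U(s)=\max\big(\{r\}\cup\{\tilde u(n,z):(n,z)\in B,\ \Theta(n,z)\le s\}\big),\qquad W(s)=\frac1\zeta\int_s^{s+\zeta}U.
$$
Then $W$ is nondecreasing and $U(s)\le W(s)\le U(s+\zeta)$. For large $k$ we have $r\le W\le b+\kappa$, $|W|\le M+1$ and $\Lip(W)\le(2M+2)/\zeta$. Moreover $W(0)\ge r+\omega L$, and $W(s)=r$ for $s\le-CL$, with $C$ independent of $k$.

\medskip\noindent\textbf{Step 2.} We show that, for large $k$, $W$ satisfies $(C_\kappa)$ at every $s\le\kappa L/3$.

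If $W(s)=r$, take $\eta=0$. Otherwise there is $(n,z)\in B$ with
$$
\tilde u(n,z)\ge W(s)>r,\qquad\Theta(n,z)\le s+\zeta<\kappa L/2.
$$
If $D(n,z)\ge L$, then $u_k(n,z)-\Delta_n>r+\omega L=\rho_k$, and \eqref{conf} gives $\Theta(n,z)\ge\kappa L/2$. Hence $D(n,z)<L$. For $|\xi|\le L-1$ the point $(n+1,z+\xi)$ therefore lies in $B$, and
$$
\Theta(n+1,z+\xi)\le y(\xi):=s+p\cdot\xi-c'+\kappa(1+|\xi|).
$$
Let $\eta=\Delta_{n+1}+\omega D(n,z)$, which belongs to $[0,\kappa]$ for large $k$. Then
$$
u_k(n+1,z+\xi)\le W(y(\xi))+\eta+\omega(1+|\xi|)\qquad(|\xi|\le L-1).
$$
Using (i), (ii) and (A1), we get
$$
W(s)+\eta+e(n)\le u_k(n,z)\le\E[W(y(X))+\eta]+C\big(\omega+T(L-1)\big).
$$
Now \eqref{scales} gives $(C_\kappa)$.

\medskip\noindent\textbf{Step 3.} We show that $W(\kappa L/4)>r+\gamma$ for large $k$.

If not, apply Lemma \ref{tail} to $W(\cdot+\kappa L/4)$, with $A$ a fixed multiple of $L$. It yields
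$$
\omega L\le W(0)-r\le2A\,h(\kappa L/4),
$$
which contradicts \eqref{scales} for large $k$.

\medskip\noindent\textbf{Step 4.} We pass to the limit. Take $k$ so large that also $|r-\rho|\le\kappa$ and $\kappa L/12\ge1/\kappa$. By Step 3 there is $s_0<\kappa L/4$ with $W(s_0)=r+\gamma$. Put $W_\kappa=W(\cdot+s_0)$. This function satisfies $(C_\kappa)$ at every $s\le1/\kappa$. By Step 1 and Lemma \ref{tail},
$$
\rho-\kappa\le W_\kappa\le b+\kappa,\qquad W_\kappa(0)\ge\rho+\gamma-\kappa,\qquad W_\kappa(s)\le\rho+\kappa+\int_{|s|}^\infty h\quad(s\le0).
$$
Neither $\gamma$ nor the Lipschitz bound depends on $\kappa$. Along a sequence $\kappa\downarrow0$, the functions $W_\kappa$ converge locally uniformly to a nondecreasing Lipschitz function $W_0$. It has $W_0(-\infty)=\rho$ and $\rho+\gamma\le W_0(+\infty)\le b$. By (A1) we may pass to the limit in $(C_\kappa)$, so $W_0$ is a subwave with speed $c'$.
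\end{proof}

A vector $\nu$ is \emph{normal} to a set $A$ at $Q\in A$ if $\nu\cdot(Q'-Q)\le o(|Q'-Q|)$ as $Q'\to Q$ in $A$. If $Q$ is a point of $A$ nearest to $P$, then $P-Q$ is normal to $A$ at $Q$.

\begin{definition}\label{super}
A bounded lower semicontinuous function $v(t,x)$ on an open subset of $\R^{1+d}$ is a \emph{supersolution} if
$$
c\ge\sigma^-(v(Q),\beta,p)
$$
whenever $\beta\ge v(Q)$ and $(-c,p)$ is normal to $\{v\le\beta\}$ at $Q$. A bounded lower semicontinuous function $\psi$ on $\R^d$ is \emph{stable} if
$$
p\cdot y\ge\sigma^-(\psi(y),\beta,p)
$$
whenever $\beta\ge\psi(y)$ and $p$ is normal to $\{\psi\le\beta\}$ at $y$.
\end{definition}

The change of variables $(t,x)\mapsto(t,x/t)$ shows that $\psi$ is stable if and only if $\psi(x/t)$ is a supersolution on $\{t>0\}$.

The \emph{lower limit} $v$ of $(u_k)$ is defined as follows: $v(Q)$ is the least limit of $u_k(n_k,z_k)$ along subsequences with $(n_k,z_k)/N_k\to Q$. A diagonal argument shows that the least value is attained and that $v$ is lower semicontinuous.

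\begin{lemma}\label{limit}
Let $I$ be an open interval. If $u_k(n,z)\ge\E[u_k(n+1,z+X)]$ whenever $n/N_k\in I$, then the lower limit $v$ is a supersolution on $I\times\R^d$.
\end{lemma}

\begin{proof}
Let $Q,\beta,c,p$ be as in Definition \ref{super}. After a shift of time, the time coordinate of $Q$ is positive. Pass to a subsequence with $(n_k,z_k)/N_k\to Q$ and $u_k(n_k,z_k)\to v(Q)$. Apply Lemma \ref{front} to $\Ec$ and $-u_k$, with speed $-c$, direction $-p$, and
$$
\rho_k=-\max\{\beta,\ u_k(n_k,z_k)+\Delta_{n_k}\},\qquad b=-v(Q).
$$
Conditions (i)--(iii) are immediate. Condition (iv) holds because its limit points lie in $\{v\le\beta\}$. The conclusion follows from \eqref{dual}.
\end{proof}

For the comparison in the other direction, let $v$ be a supersolution on an open set $O$, and let $\theta>0$. For $P=(t,x)$ with $t>0$, let $v_\theta(P)$ be the minimum of $v$ on the closed ball $\bar B(P,\theta t)$, provided this ball lies in $O$. By continuity and homogeneity of $H$, every sufficiently small $\delta\in(0,1)$ satisfies
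\begin{equation}\label{delta}
|H(r,p)-H(r',p)|\le\theta|p|/3\qquad(r,r'\in[-M,M],\ |r-r'|\le\delta,\ p\in\R^d).
\end{equation}
We call $(n,z)$ a \emph{contact point} of $u_k$ if
$$
u_k(n,z)\ge v_\theta\big((n,z)/N_k\big)-\delta+\Delta_n.
$$

\begin{lemma}\label{contact}
Assume \eqref{delta}, and let $P=(t,x)$ with $t>0$ and $\bar B(P,\theta t)\subset O$. There is no sequence of contact points $(n_k,z_k)$ of $u_k$, with rescaled positions $P_k\to P$, for which both of the following hold:
\begin{enumerate}
\item[(a)] condition \textup{(i)} of Lemma \ref{front};
\item[(b)] $u_k$ has no contact point with $n>n_k$ and with rescaled position in a fixed neighbourhood of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is one. Let $Q_k$ be a point of $\{v\le v_\theta(P_k)\}$ nearest to $P_k$. It lies in the ball that defines $v_\theta(P_k)$, so $v(Q_k)=v_\theta(P_k)$. Along a subsequence, $Q_k\to Q$ and $v(Q_k)\to a_1$. Put $a=v(Q)$, and let $b'$ be the infimum of $v$ on the open ball $B(P,\theta t)$. Each point of this ball eventually lies in the ball that defines $v_\theta(P_k)$. Hence
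$$
a\le a_1\le b'.
$$
Write $P-Q=(-c,p)$, and note that $|p|\le\theta t$. We claim that
\begin{equation}\label{slow}
H(a,p)\le c,\qquad\sigma^-(a,\beta,p)\le c\quad(a<\beta<b').
\end{equation}
If $b'>a$, then $Q$ is a point of $\{v\le\beta\}$ nearest to $P$ for every $\beta\in[a,b')$. In this case \eqref{slow} is the supersolution property at $Q$. If $b'=a$, only the first inequality needs proof. Write $P_k-Q_k=(-c_k,p_k)$. The supersolution property at $Q_k$ gives $H(v(Q_k),p_k)\le c_k$, and we pass to the limit using $a_1=a$.

By \eqref{delta}, \eqref{slow} and Lemma \ref{chain}(2),
\begin{equation}\label{upper}
\sigma^+(a-\delta,b'-\delta,p)\le c+\theta^2t/2.
\end{equation}

We now verify the hypotheses of Lemma \ref{front}. Replace $Q_k$ by $Q$ for those $k$ with $v(Q)<v(Q_k)$, and put $\rho_k=v(Q_k)-\delta$. Then $\rho_k\to a-\delta$ and (ii) holds. Condition (iii), with $b=b'-\delta$, follows from (b), because $\limsup_{P'\to P}v_\theta(P')\le b'$.

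For (iv), suppose that $n>n_k$, that $u_k(n,z)\ge\rho_k+\Delta_n$, and that the rescaled position $P'=(t',x')$ is near $P$. By (b), $v_\theta(P')>v(Q_k)$, so $|P'-Q_k|>\theta t'$. Thus all limit points $P'$ of such positions satisfy $|P'-Q|^2-\theta^2t'^2\ge0$. This quadratic expression is nonpositive at $P'=P$. Expanding it about $P$ gives
$$
p\cdot(x'-x)-(c+\theta^2t)(t'-t)\ge-O(|P'-P|^2).
$$
Lemma \ref{front} now yields $c+\theta^2t\le\sigma^+(a-\delta,b'-\delta,p)$, which contradicts \eqref{upper}.
\end{proof}

\section{Main result}

Since $\E$ is given only on $\mathcal L$, we evaluate tail events by monotone limits over finite horizons. For $a<b$ and a nonempty compact set $K\subset\R^d$, the value of the event $\{\dist(S_n/n,K)\not\to0\}$ is
$$
\Pi_{a,b}(K)=\lim_{\eps\downarrow0}\lim_{m\to\infty}\lim_{N\to\infty}\V_{a,b}\Big(\max_{m\le n\le N}\dist(S_n/n,K)>\eps\Big).
$$
For $d=1$, the upper and lower limits of $S_n/n$ are described by
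\begin{align*}
\overline V_{a,b}(x)&=\lim_{m\to\infty}\lim_{N\to\infty}\V_{a,b}\Big(\max_{m\le n\le N}S_n/n\ge x\Big),\\
\underline V_{a,b}(x)&=\lim_{m\to\infty}\lim_{N\to\infty}\V_{a,b}\Big(\min_{m\le n\le N}S_n/n>x\Big).
\end{align*}

The following three quantities depend on $\E$ only through the speeds $\sigma^-$. Put
\begin{align*}
J_{a,b}(K)&=\inf\{\min\psi:\ \psi:\R^d\to[a,b]\text{ is stable and }\psi=b\text{ outside }K\},\\
F_{a,b}(x)&=\inf\{\rho\in[a,b]:\ \sigma^-(\rho,\beta,1)\le x\text{ for all }\beta\in[\rho,b)\}\qquad(d=1).
\end{align*}
Finally, let $\varphi$ be Lipschitz with a finite limit $\varphi(\infty)$ as $|x|\to\infty$. Let $\Lambda(\varphi)$ be the infimum of $v(0,0)$ over all bounded lower semicontinuous $v$ on $(-\infty,1]\times\R^d$ that are supersolutions on $\{t<1\}$ and satisfy
\begin{equation}\label{bdry}
v(1,\cdot)\ge\varphi,\qquad\liminf_{|x|\to\infty}v(t,x)\ge\varphi(\infty)\ \text{ locally uniformly in }t.
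\end{equation}

\begin{theorem}\label{main}
Let $\{X_i\}$ be IID under a nonlinear expectation $\E$, and assume \textup{(A1)} and \textup{(A2)}. Let $a<b$ and $s>0$.

\textup{(I)} For every nonempty compact set $K\subset\R^d$,
$$
J_{a,b}(K)\le\Pi_{a,b}(K)\le J_{a+s,b+s}(K).
$$
If $K$ is convex, then
\begin{equation}\label{convex}
J_{a,b}(K)=\inf\Big\{\rho\in[a,b]:\ \sigma^-(\rho,\beta,p)\le\max_{y\in K}p\cdot y\ \text{ for all }\beta\in[\rho,b),\ p\in\R^d\Big\}.
\end{equation}

\textup{(II)} If $d=1$, then for every $x\in\R$,
$$
F_{a-s,b-s}(x+s)\le\underline V_{a,b}(x)\le\overline V_{a,b}(x)\le F_{a+s,b+s}(x-s).
$$

\textup{(III)} For every Lipschitz function $\varphi$ on $\R^d$ with a finite limit at infinity,
$$
\Lambda(\varphi)\le\liminf_{n\to\infty}\E[\varphi(S_n/n)]\le\limsup_{n\to\infty}\E[\varphi(S_n/n)]\le\Lambda(\varphi+s).
$$
\end{theorem}

Each of $J_{a+s,b+s}(K)$, $F_{a+s,b+s}(x-s)$ and $\Lambda(\varphi+s)$ is a nondecreasing function of $s\in\R$. When it is continuous at $s=0$, the corresponding part of the theorem reads
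$$
\Pi_{a,b}(K)=J_{a,b}(K),\qquad\underline V_{a,b}(x)=\overline V_{a,b}(x)=F_{a,b}(x),\qquad\lim_{n\to\infty}\E[\varphi(S_n/n)]=\Lambda(\varphi).
$$
So these equalities hold for all but countably many such shifts of any given data. At a jump we claim only the stated bounds.

\begin{proof}
\textbf{Proof of (I).} For $\eps>0$ put
$$
\varphi_\eps(y)=a+(b-a)\min\{1,(\dist(y,K)/\eps-1)^+\},
$$
$$
w^\eps_N(n,z)=\E\Big[\max_{n\le j\le N}\varphi_\eps\Big(\frac{z+S_{j-n}}j\Big)\Big]\quad(1\le n\le N),\qquad w^\eps_N(n,z)=a\quad(n>N).
$$
By independence,
\begin{equation}\label{dp}
w^\eps_N(n,z)\ge\E[w^\eps_N(n+1,z+X)],\quad\text{with equality if }\dist(z/n,K)\le\eps.
\end{equation}

We first prove the upper bound. Let $\psi$ be admissible for $J_{a+s,b+s}(K)$, and put $v(t,x)=\psi(x/t)$. The function $v_\theta$ is homogeneous of degree zero, so contact points do not depend on the scale. Fix $\eps>0$. Since $K$ is bounded, we can choose $\theta\in(0,1)$ such that $v_\theta(1,y)=b+s$ whenever $\dist(y,K)\ge\eps/2$. Choose $\delta<s$ satisfying \eqref{delta}. Since $w_N^\eps\le b$ and $v\ge a+s$, every contact point $(n,z)$ of $w^\eps_N$ satisfies
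$$
n\le N,\qquad\dist(z/n,K)<\eps/2.
$$

We claim that there is $n_0$ such that no $w^\eps_N$ has a contact point with $n\ge n_0$. Otherwise there is a sequence of these functions whose last contact times $n_k$ tend to infinity. Take contact points $(n_k,z_k)$ and the scales $n_k$. Along a subsequence $z_k/n_k\to x$, with $\dist(x,K)\le\eps/2$. In view of \eqref{dp}, this contradicts Lemma \ref{contact} at $P=(1,x)$.

Increase $n_0$ so that $\Delta_{n_0}\le\delta$. Let $y_0$ minimize $\psi$, and put $z_0=n_0y_0$. Since $(n_0,z_0)$ is not a contact point,
$$
w^\eps_N(n_0,z_0)\le\min\psi\qquad\text{for all }N.
$$
If $y=(z_0+S_j)/(n_0+j)$, then $S_j/j=y+(n_0y-z_0)/j$. So there is $m$ such that, for $j\ge m$, $\dist(y,K)\le2\eps$ implies $\dist(S_j/j,K)\le3\eps$. Therefore, for all $N\ge m$,
$$
\V_{a,b}\Big(\max_{m\le j\le N}\dist(S_j/j,K)>3\eps\Big)\le w^\eps_{N+n_0}(n_0,z_0)\le\min\psi.
$$
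This proves the upper bound.

For the lower bound, write $\Pi=\Pi_{a,b}(K)$. The constant $b$ is stable, so we may assume $\Pi<b$. Choose $m_k\ge k$ such that the function $u_k=w^{1/k}_{km_k}$ satisfies
$$
\E[u_k(m_k,S_{m_k})]=\E\Big[\max_{m_k\le j\le km_k}\varphi_{1/k}(S_j/j)\Big]<\Pi+1/k.
$$
Then there is $z_k$ with $u_k(m_k,z_k)<\Pi+1/k$. For large $k$ this value is below $b$, so $\dist(z_k/m_k,K)\le2/k$.

Let $\psi(y)$ be the least limit of $u_{k_j}(n_j,\xi_j)$ over all sequences with
$$
k_j\to\infty,\qquad n_j\to\infty,\qquad k_jm_{k_j}/n_j\to\infty,\qquad\xi_j/n_j\to y.
$$
By a diagonal argument the least value is attained and $\psi$ is lower semicontinuous. It takes values in $[a,b]$ and equals $b$ outside $K$. The points $(m_k,z_k)$ show that $\min\psi\le\Pi$.

It remains to check that $\psi$ is stable. Let $p$ be normal to $\{\psi\le\beta\}$ at $y$. Take a sequence attaining $\psi(y)$, and let $v$ be the lower limit of $(u_{k_j})$ with scales $n_j$. Then $v(t,x)\ge\psi(x/t)$ for $t>0$, and $v(1,y)=\psi(y)$. Hence $(-p\cdot y,p)$ is normal to $\{v\le\beta\}$ at $(1,y)$. By \eqref{dp} and Lemma \ref{limit}, $p\cdot y\ge\sigma^-(\psi(y),\beta,p)$. Thus $J_{a,b}(K)\le\Pi$.

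Now let $K$ be convex. If $\rho$ satisfies the condition in \eqref{convex}, the function equal to $\rho$ on $K$ and to $b$ elsewhere is stable. Conversely, let $\psi$ be admissible for $J_{a,b}(K)$, with minimum $\rho$. Given $\beta\in[\rho,b)$ and $p$, let $y$ maximize $p\cdot y$ on the compact set $\{\psi\le\beta\}\subset K$. Then
$$
p\cdot y\ge\sigma^-(\psi(y),\beta,p)\ge\sigma^-(\rho,\beta,p).
$$
This proves \eqref{convex} and completes the proof of (I).

\medskip\noindent\textbf{Proof of (II).} Let $K=[-R,x-s]$, where $R$ is so large that $K\neq\varnothing$ and $H(\cdot,-1)\le R$ on $[a+s,b+s]$. Since $\sigma^-(\rho,\beta,-1)\le H(\beta,-1)$, the conditions in \eqref{convex} with $p\le0$ hold automatically. Rescaling the argument of a wave shows that $\sigma^-$ is positively homogeneous in $p$. Hence (I) gives
\begin{equation}\label{up}
\overline V_{a,b}(x)\le\Pi_{a,b}(K)\le J_{a+s,b+s}(K)=F_{a+s,b+s}(x-s).
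\end{equation}
Let $F^*$ be the function $F$ of the sequence $\{-X_i\}$ under $\Ec$, and put $G_{a,b}(x)=-F^*_{-b,-a}(-x)$. Applying \eqref{up} to that sequence and taking complements, we get
$$
\underline V_{a,b}(x)\ge G_{a-s,b-s}(x+s).
$$
So it is enough to prove that $F\le G$.

Let $\chi$ be nondecreasing and Lipschitz, equal to $a$ on $(-\infty,-1]$ and to $b$ on $[1,\infty)$. We show that
\begin{equation}\label{FG}
F_{a,b}(x)\le\liminf_{m\to\infty}\E[\chi(S_m-mx)]\le\limsup_{m\to\infty}\E[\chi(S_m-mx)]\le G_{a,b}(x).
\end{equation}
The last inequality is the first one applied to $\Ec$, $\{-X_i\}$ and $-\chi(-\,\cdot)$.

To prove the first, put $w(n,z)=\E[\chi(z+S_{-n})]$ for $n\le0$. Then $w(n,z)=\E[w(n+1,z+X)]$ for $n<0$. Let $\psi(y)$ be the least limit of $w(n_j,z_j)$ over all sequences with $n_j\to-\infty$ and $z_j/n_j\to y$. The function $\psi$ is lower semicontinuous and nonincreasing, with values in $[a,b]$. For $z>1$, $\chi$ dominates the function that rises linearly from $a$ to $b$ on $[1,z]$ and is constant elsewhere. So \eqref{lip} gives $\psi(y)\ge b-C/|y|$ for $y<0$.

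Put $\rho=\psi(x)$ and let $\beta\in[\rho,b)$. Then $\{\psi\le\beta\}=[y,\infty)$ for some finite $y\le x$, and $\psi(y)\ge\rho$. Take a sequence attaining $\psi(y)$, and let $v$ be the lower limit of $w$ with scales $|n_j|$. We have $v(t,\xi)\ge\psi(\xi/t)$ for $t<0$, and $v(-1,-y)=\psi(y)$. On $\{t<0\}$ the set $\{v\le\beta\}$ is therefore contained in $\{\xi-yt\le0\}$, and $(-y,1)$ is normal to it at $(-1,-y)$. By Lemma \ref{limit},
$$
x\ge y\ge\sigma^-(\psi(y),\beta,1)\ge\sigma^-(\rho,\beta,1).
$$
Hence $F_{a,b}(x)\le\rho\le\liminf_m w(-m,-mx)$. This proves \eqref{FG}, and (II) follows.

\medskip\noindent\textbf{Proof of (III).} For $n\le N$ put
$$
u_N(n,z)=\E\big[\varphi\big((z+S_{N-n})/N\big)\big],
$$
and use the scale $N$. Then $u_N(n,z)=\E[u_N(n+1,z+X)]$ for $n<N$. By \eqref{lip},
\begin{equation}\label{term}
|u_N(n,z)-\varphi(z/N)|\le C(1-n/N).
\end{equation}
For every $\lambda>0$, $\varphi$ lies between two $\lambda$-Lipschitz functions that are bounded by $\sup|\varphi|$ and are within $\lambda$ of $\varphi(\infty)$ outside some ball of radius $R_\lambda$. Applying \eqref{lip} to them gives
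\begin{equation}\label{inf}
|u_N(n,z)-\varphi(\infty)|\le\lambda+C\lambda(1-n/N)\qquad(|z|/N>R_\lambda).
\end{equation}
By \eqref{term}, \eqref{inf} and Lemma \ref{limit}, the lower limit of $(u_N)$ is admissible for $\Lambda(\varphi)$. This gives the lower bound.

Now let $v$ be admissible for $\Lambda(\varphi+s)$. Shift $t$ by $1$ and $n$ by $N$, so that the time interval of interest is $[1,2]$. Consider the cylinder $Z=[1,2-\eta]\times\{|x|\le R\}$. By \eqref{bdry}, \eqref{term}, \eqref{inf} and the lower semicontinuity of $v$, we can choose $R$ large, then $\eta$ small, and then $\theta<\eta/4$ small, so that for all $N$,
$$
u_N(n,z)+s/2\le v_\theta\big((n,z)/N\big)
$$
whenever $(n,z)/N$ lies in a fixed neighbourhood of the faces $t=2-\eta$ and $|x|=R$ of $Z$. Choose $\delta<s/2$ satisfying \eqref{delta}. Then there are no contact points near these faces.

Suppose that $u_N$ has a contact point with rescaled position in $Z$ for infinitely many $N$. For each such $N$ take one with the largest $n$. Along a subsequence the rescaled positions converge to a point of $Z$ off the two faces. Nearby points with larger $n$ also have rescaled positions in $Z$, so they are not contact points. This contradicts Lemma \ref{contact}.

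Hence $(N,0)$ is not a contact point for large $N$. Undoing the shift of time, we obtain $\limsup_N\E[\varphi(S_N/N)]\le v(0,0)$. This completes the proof of (III).
\end{proof}

When the mean does not depend on the level, the strong laws become zero--one laws.

\begin{corollary}\label{zeroone}
Suppose in addition that $H(r,p)=H(p)$, as is the case when $\E$ is translation invariant. Call a nonempty closed set $A$ a $B$-set if $p\cdot y\ge H(p)$ whenever $p$ is normal to $A$ at $y$. Then, for every nonempty compact set $K$,
$$
\Pi_{0,1}(K)=\begin{cases}0,&\text{if $K$ contains a $B$-set},\\1,&\text{otherwise}.\end{cases}
$$
For convex $K$, the first case occurs if and only if $H(p)\le\max_{y\in K}p\cdot y$ for all $p$. If $d=1$, then $\underline V_{0,1}(x)$ and $\overline V_{0,1}(x)$ both equal $1$ for $x<H(1)$, and both equal $0$ for $x>H(1)$.
\end{corollary}

\begin{proof}
By Lemma \ref{chain}(1), $\sigma^-(a,b,p)=H(p)$. So $\psi$ is stable exactly when its nonempty sublevel sets are $B$-sets. Thus $J_{a,b}(K)$ equals $a$ if $K$ contains a $B$-set, and $b$ otherwise. Likewise $F_{a,b}(x)$ equals $a$ for $x\ge H(1)$, and $b$ otherwise. Let $s\downarrow0$ in Theorem \ref{main}, and use \eqref{convex} for convex $K$.
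\end{proof}

\begin{remark}\label{assump}
(1) Let $\E$ be translation invariant, and either convex or positively homogeneous. Then $\E[\eps Y]/\eps$ converges as $\eps\downarrow0$ for every truncation $Y$ of $p\cdot X$, and (A1) makes the truncation error uniformly small. So (A1) implies (A2). In particular, Corollary \ref{zeroone} applies to bounded variables under the iterated Choquet integral of any capacity.

(2) For sub-linear $\E$, (A1) is equivalent to $\int_0^\infty\V(|X|>t)\,dt<\infty$. For sufficiency, bound $\E[f(X)]-\E[g(X)]$ by the Choquet integral of $\sup_{|x|\le|X|}(f-g)^+(x)$. For necessity, take $g=0$ and $f(x)=\min\{1,(|x|-t)^+\}$. When $d=1$, Corollary \ref{zeroone} shows that the event that $S_n/n$ fails to approach $[-H(-1),H(1)]$ has capacity zero. Applied to $\Ec$ and $K=\{y\}$, it shows that $S_n/n\to y$ with capacity one, for each $y$ in this interval. Under the continuity assumptions of \cite{Chen}, these statements imply the three laws proved there.

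(3) Condition (A2) cannot be omitted. If $\E$ is translation invariant and $X$ is bounded, then $\E[p\cdot S_n/n]=n\E[p\cdot X/n]$. In this case convergence in distribution of $S_n/n$ implies (A2).

(4) Suppose $\V_{a,b}$ extends to a monotone set function on $\sigma(X_1,X_2,\dots)$. Suppose the extension is continuous along increasing sequences of open finite-dimensional events and along decreasing sequences of closed ones. Then (II) gives
$$
\V_{a,b}\Big(\liminf_{n\to\infty}S_n/n>x\Big)=\V_{a,b}\Big(\limsup_{n\to\infty}S_n/n\ge x\Big)=F_{a,b}(x)
$$
at every continuity point $(a,b,x)$ of $F$.
\end{remark}

We end with the two examples announced in the introduction.

\begin{example}[A non-degenerate limit]
Let $B$ be a real Brownian motion under $P$, and let $X_i=B_i-B_{i-1}$. Let $g(y,z)$ be Lipschitz with $g(y,0)=0$, and suppose that $g(y,\eps z)/\eps\to g_0(y,z)$ locally uniformly as $\eps\downarrow0$. Peng's $g$-expectation \cite{Peng97} of a bounded variable $\xi$ known at time $n$ is $\E[\xi]=Y_0$, where
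$$
Y_t=\xi+\int_t^ng(Y_u,Z_u)\,du-\int_t^nZ_u\,dB_u.
$$
The sequence $\{X_i\}$ is IID under $\E$, by time consistency and because $g$ is deterministic and independent of time.

The comparison theorem and the $L^2$ stability estimate for Lipschitz BSDEs \cite{EPQ} give $\E[\xi]-\E[\xi']\le C\|(\xi-\xi')^+\|_2$ for variables known at time $1$. So (A1) holds, with $\mu$ giving mass $C\,P(|X|\ge j-1)^{1/2}$ to each integer $j\ge1$. If $Y$ has terminal value $r+\tau(\eps pX)$, then $(Y-r)/\eps$ solves the equation with generator $g(r+\eps y,\eps z)/\eps$. These generators are uniformly Lipschitz and converge locally uniformly to $g_0(r,z)$. The same stability estimate gives (A2), with $H=g_0$.

Now take $g(y,z)=\tau(1-y)\tau(z)$. Then $H(r,1)=\tau(1-r)$ is nonincreasing in $r$, so Lemma \ref{chain}(1) gives $\sigma^-(\rho,\beta,1)=\tau(1-\beta)$. Hence $F_{a,b}(x)=\min\{b,\max\{a,1-x\}\}$ for $|x|<1$. By (II),
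$$
\underline V_{0,1}(x)=\overline V_{0,1}(x)=1-x\qquad(0<x<1).
$$
Under this $g$-probability, the upper and lower limits of $B_n/n$ both have the tail function of the uniform law on $[0,1]$.
\end{example}

\begin{example}[The means do not determine the limit]
Let $q:\R\to[1,2]$ be continuous, and put $U(r)=\int_0^rq$ and $\Phi(r)=\int_0^r\tau q$. For $X\in\{-1,1\}$ define
$$
\E[f(X)]=U^{-1}\Big(\frac{U(f(1))+U(f(-1))+\Phi(f(1))-\Phi(f(-1))}2\Big),
$$
and extend $\E$ to the coordinates of $\{-1,1\}^{\mathbb N}$ by iteration. Since $U\pm\Phi$ are nondecreasing, this is a nonlinear expectation. It satisfies (A1) and (A2), and $H(r,p)=\tau(r)p$ for every choice of $q$.

Apply $U$ to the inequality defining a superwave in direction $1$ from $\alpha$ to $\beta$, and integrate the difference of the two sides over $\R$. For a bounded function $f$ of bounded variation, $\int(f(s+y)-f(s))\,ds=y\,(f(+\infty)-f(-\infty))$. It follows that the speed of the superwave is at least
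$$
m(\alpha,\beta)=\frac{\Phi(\beta)-\Phi(\alpha)}{U(\beta)-U(\alpha)}.
$$
This is a weighted average of the nondecreasing function $\tau$ over $[\alpha,\beta]$. Hence $\sigma^-(\rho,\beta,1)\ge m(a,\beta)$ for $a\le\rho<\beta$, and so $F_{a,b}(x)=b$ for $x<m(a,b)$. The pair $(\Ec,-X)$ has the same form, with $q(-\,\cdot)$ in place of $q$. Therefore $G_{a,b}(x)=a$ for $x>m(a,b)$, and \eqref{FG} gives $F_{a,b}(x)=a$ for these $x$.

By (II), both $\underline V_{0,1}$ and $\overline V_{0,1}$ drop from $1$ to $0$ at $m(0,1)$. This point is $1/2$ if $q=1$. It is $5/9$ if $q(r)=1+r$ on $[0,1]$, although the two expectations have the same mean at every level.
\end{example}

\end{document}
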